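\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The entropic Brunn--Minkowski inequality in Gauss space]
{A short proof of the entropic Brunn--Minkowski inequality in Gauss space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aishwarya and Li proved that any two even strongly log-concave random vectors
in $\R^n$ can be coupled so that
\[
e^{-\frac1n D((1-t)X_0+tX_1\Vert Z)}\geq
(1-t)e^{-\frac1n D(X_0\Vert Z)}+te^{-\frac1n D(X_1\Vert Z)},
\]
where $Z$ is a standard Gaussian vector. We show that, for their coupling, this
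is the arithmetic--geometric mean inequality after one Gaussian integration by
parts. The entropy is not differentiated, and no regularity theory or
approximation is needed. The proof leaves a remainder term that gives the
equality case at once.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Throughout, $\gamma$ is the standard Gaussian measure on $\R^n$ and $Z$ is a
random vector with law $\gamma$. Answering the symmetric case of a question of
Gardner and Zvavitch \cite{GZ}, and building on work of Kolesnikov and Livshyts
\cite{KL}, Eskenazis and Moschidis \cite{EM} proved that
\begin{equation}\label{eq:EM}
\gamma\big((1-t)K_0+tK_1\big)^{\frac1n}\geq
(1-t)\gamma(K_0)^{\frac1n}+t\gamma(K_1)^{\frac1n}
\end{equation}
for origin-symmetric convex bodies $K_0,K_1$ and $t\in[0,1]$. Aishwarya and
Rotem \cite{AR} proposed to obtain such inequalities from concavity properties
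of entropy.

\begin{definition}
If the law of $X$ has density $f$ with respect to $\gamma$, its \emph{Gaussian
relative entropy} is $D(X\Vert Z)=\E\log f(X)\in[0,\infty]$. If there is no
density, $D(X\Vert Z)=\infty$. We call $X$ \emph{strongly log-concave} if
$f=e^{-V}$ for a convex function $V:\R^n\to(-\infty,\infty]$.
\end{definition}

The main theorem of Aishwarya and Li \cite[Theorem 1.5]{AL} says that even
strongly log-concave random vectors $X_0,X_1$ have a coupling for which
$X_t=(1-t)X_0+tX_1$ satisfies
\begin{equation}\label{eq:AL}
e^{-\frac1n D(X_t\Vert Z)}\geq
(1-t)e^{-\frac1n D(X_0\Vert Z)}+te^{-\frac1n D(X_1\Vert Z)},
\end{equation}
with equality (for $0<t<1$) exactly when $X_0$ and $X_1$ have the same law.
This contains \eqref{eq:EM}: if $X_i$ is $Z$ conditioned to lie in $K_i$, then
$e^{-D(X_i\Vert Z)}=\gamma(K_i)$, while
$e^{-D(X_t\Vert Z)}\leq\gamma((1-t)K_0+tK_1)$ by Jensen's inequality. By
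duality it also yields Gaussian Borell--Brascamp--Lieb inequalities
\cite[Theorem 1.7]{AL}.

Our purpose is to give a simpler proof of this theorem. We keep the coupling of
\cite{AL}, which is built from the following classical result.

\begin{thm}[Brenier \cite{Bre}, Caffarelli \cite{Caf}; see also \cite{FGP}]
\label{thm:caf}
If $X$ is strongly log-concave, there is a unique $1$-Lipschitz map
$T:\R^n\to\R^n$ which is the gradient of a convex function and for which $T(Z)$
has the law of $X$.
\end{thm}

We call $T$ the \emph{Brenier map} of $X$. The argument proves \eqref{eq:AL} in
the following form. It uses evenness only through the equality of the means.

\begin{thm}\label{thm:main}
Let $X_0,X_1$ be strongly log-concave random vectors in $\R^n$ with
$\E X_0=\E X_1$. Couple them as $(X_0,X_1)=(T_0(Z),T_1(Z))$, where $T_0,T_1$ are
their Brenier maps, and put $\theta=(\E|X_0-X_1|^2)^{1/2}$. Then, for all
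$t\in[0,1]$,
\begin{equation}\label{eq:main}
e^{-\frac1n D(X_t\Vert Z)}\geq
(1-t)\,e^{\frac{t^2\theta^2}{2n}}\,e^{-\frac1n D(X_0\Vert Z)}
+t\,e^{\frac{(1-t)^2\theta^2}{2n}}\,e^{-\frac1n D(X_1\Vert Z)}.
\end{equation}
In particular \eqref{eq:AL} holds, and for any given $t\in(0,1)$ it is an
equality if and only if $X_0$ and $X_1$ have the same law.
\end{thm}

\begin{rem}\label{rem:sigma}
A different remainder is recorded in \cite[Remark 1]{AL}: when $\theta>0$, the
coefficients $1-t$ and $t$ on the right of \eqref{eq:AL} can be replaced by
\[
\frac{\sin((1-t)\omega)}{\sin\omega}
\quad\text{and}\quad
\frac{\sin(t\omega)}{\sin\omega},
\qquad\text{where }\omega=\sqrt{2/n}\,\theta .
\]
Theorem \ref{thm:main} does not depend on this refinement. For completeness we
prove it too, under the hypotheses of Theorem \ref{thm:main}, at the end of the
paper.
\end{rem}

The proof in \cite{AL} bounds the second derivative of
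$t\mapsto D(X_t\Vert Z)$. It constructs a velocity field, shows that the field
is smooth by Monge--Amp\`ere regularity theory, and applies a weighted Bochner
formula. The result is estimated with an auxiliary field modelled on \cite{EM},
a trace inequality and the Poincar\'e inequality. A comparison principle and an
Ornstein--Uhlenbeck approximation finish the argument.

Our proof of Theorem \ref{thm:main} has none of these steps. We fix $t$ and
compare $X_t$ directly with each endpoint, as in the transport proof of the
classical Brunn--Minkowski inequality \cite{McC}. The Jacobian matrices of
$T_0,T_1$, normalised by that of $(1-t)T_0+tT_1$, are positive matrices
$R_0,R_1$ with $(1-t)R_0+tR_1=I$. For Lebesgue measure one simply averages the
two inequalities $(\det R_i)^{1/n}\leq\frac1n\tr R_i$. The Gaussian weight
contributes an extra term $\E\langle X_t,X_i-X_t\rangle$. Our observation is
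that this term equals $\E\tr[M(R_i-I)]$ for a random matrix $0\leq M\leq I$
that does not depend on $i$, and that such a term is absorbed by lowering the
weights in the arithmetic--geometric mean inequality.

\subsection{Related work}
We know of two other approaches to \eqref{eq:AL}. Han and Zhu \cite{HZ} proved a
sharp Poincar\'e inequality along Wasserstein geodesics between strongly
log-concave measures. This was the missing input to the second-derivative
argument of \cite{AR}, and it gives \eqref{eq:AL} for the optimal coupling. The
extension of \eqref{eq:EM} to bodies with a common Gaussian barycentre is also
theirs (see the accounts in \cite{Amm,ANT,MNT}). Ammari, Nakamura and Tsuji
\cite[Theorem 2.2]{ANT} deduce a version of \eqref{eq:AL}, for several vectors
and under a weaker curvature bound, from a general Gaussian saturation theorem.
It is stated for a regularised entropy, and they note that ordinary relative
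entropy requires a further argument. Related proofs of \eqref{eq:EM} through
forward--reverse Brascamp--Lieb inequalities appear in \cite{MNT,Amm}. These
works go beyond \eqref{eq:AL} in directions that we do not pursue, and none of
them is used here.

The coupling and the use of Theorem \ref{thm:caf} are taken from \cite{AL}.
Proposition \ref{prop:entropy} is the standard change of variables, as in
\cite{McC}. Combining it with integration by parts and $\log r\leq r-1$ is
Cordero-Erausquin's method for Gaussian inequalities \cite{CE}; dimensional
versions are given in \cite{BGG}. Proposition \ref{prop:cov} is the classical
Gaussian covariance representation (see \cite{BGH}), applied in the way that is
used to construct Stein kernels (see \cite{Cha}). We have not seen it applied to
\eqref{eq:EM} or \eqref{eq:AL} before.

\subsection{Organisation of the paper}
Section \ref{sec:prelim} contains three elementary facts, with proofs. Theorem
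\ref{thm:main} and then Remark \ref{rem:sigma} are proved in Section
\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We write $I$ for the identity matrix and $\leq$ for the positive semidefinite
order on symmetric matrices. In this section, $T:\R^n\to\R^n$ is any
$1$-Lipschitz gradient of a convex function. Thus, almost everywhere, $\nabla T$
exists, is symmetric, and satisfies $0\leq\nabla T\leq I$.
\end{notation}

\begin{prop}\label{prop:entropy}
The vector $T(Z)$ has a density if and only if $\nabla T>0$ almost everywhere.
In that case,
\begin{equation}\label{eq:entropy}
D(T(Z)\Vert Z)=\tfrac12\E|T(Z)|^2-\tfrac n2-\E\log\det\nabla T(Z).
\end{equation}
\end{prop}

\begin{proof}
The area formula for Lipschitz maps \cite[Section 3.3]{EG} states that
\[
\int u\,|\det\nabla T|\dd x=\int\sum_{x\in T^{-1}(y)}u(x)\dd y
\]
for Borel $u\geq0$. Let $\Omega$ be the set where $\nabla T$ exists and is
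positive definite. Taking $u=\mathbf 1_{\Omega^c}$ shows that $T(\Omega^c)$ is
Lebesgue null. So $\gamma(\Omega)=1$ if $T(Z)$ has a density.

Conversely, suppose $\gamma(\Omega)=1$. For $x\in\Omega$ and $y\neq x$, the
function $s\mapsto\langle T(x+s(y-x)),y-x\rangle$ is non-decreasing and has
positive derivative at $0$, so $T(y)\neq T(x)$. Let $\varphi$ be the Lebesgue
density of $\gamma$. Taking
$u=\mathbf 1_{\Omega\cap T^{-1}(E)}\,\varphi/\det\nabla T$ for Borel sets $E$
now shows that $T(Z)$ has a Lebesgue density $\rho$ with
$\rho\circ T=\varphi/\det\nabla T$ on $\Omega$. Substituting this into
$D(T(Z)\Vert Z)=\E\log\frac{\rho}{\varphi}(T(Z))$ gives \eqref{eq:entropy}.
\end{proof}

\begin{prop}\label{prop:cov}
There is a measurable field of symmetric matrices $0\leq S(x)\leq I$, depending
only on $T$, such that
\[
\E\langle T(Z),W(Z)\rangle=\E\tr\big[S(Z)\nabla W(Z)\big]
\]
for every Lipschitz map $W:\R^n\to\R^n$ with $\E W(Z)=0$.
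\end{prop}

\begin{proof}
Let $Z'$ be an independent copy of $Z$. For each $\alpha$, the vector
$Z_\alpha=Z\cos\alpha+Z'\sin\alpha$ and its derivative $\dot Z_\alpha$ in
$\alpha$ are independent standard Gaussian vectors, and
$Z=Z_\alpha\cos\alpha-\dot Z_\alpha\sin\alpha$. Since
$\E\langle T(Z'),W(Z)\rangle=0$,
\begin{align*}
\E\langle T(Z),W(Z)\rangle
&=-\int_0^{\pi/2}\E\big\langle\nabla T(Z_\alpha)\dot Z_\alpha,\,
W(Z_\alpha\cos\alpha-\dot Z_\alpha\sin\alpha)\big\rangle\dd\alpha\\
&=\int_0^{\pi/2}\E\tr\big[\nabla T(Z_\alpha)\nabla W(Z)\big]\sin\alpha\dd\alpha .
\end{align*}
The first equality is the fundamental theorem of calculus for the Lipschitz
curve $\alpha\mapsto T(Z_\alpha)$. The second is Gaussian integration by parts
in $\dot Z_\alpha$, with $Z_\alpha$ fixed. We may therefore take
\[
S(x)=\int_0^{\pi/2}\E\big[\nabla T(x\cos\alpha+Z'\sin\alpha)\big]
\sin\alpha\dd\alpha,
\]
which is an average of matrices lying between $0$ and $I$.
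\end{proof}

\begin{prop}\label{prop:amgm}
If $R>0$ and $0\leq M\leq I$ are symmetric $n\times n$ matrices, then
\[
\exp\Big(\tfrac1n\log\det R-\tfrac1n\tr[M(R-I)]\Big)
\leq1+\tfrac1n\tr[(I-M)(R-I)].
\]
\end{prop}

\begin{proof}
Choose an orthonormal basis in which $R$ is diagonal, with entries $r_j>0$, and
let $m_j\in[0,1]$ be the diagonal entries of $M$ in this basis. As
$e^{-(r-1)}\leq1/r$ for $r>0$, the left-hand side is
\[
\prod_{j=1}^n\big(r_je^{-m_j(r_j-1)}\big)^{\frac1n}
\leq\prod_{j=1}^n r_j^{\frac{1-m_j}{n}}
\leq1+\sum_{j=1}^n\frac{1-m_j}{n}\,(r_j-1).
\]
The last step is the arithmetic--geometric mean inequality, with weight
$(1-m_j)/n$ on $r_j$ and the remaining weight on the number $1$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

For $t\in[0,1]$, the map $T_t=(1-t)T_0+tT_1$ is a $1$-Lipschitz gradient of a
convex function, and $X_t=T_t(Z)$. Write $A_t=\nabla T_t(Z)$ and
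$D_t=D(X_t\Vert Z)$. By Proposition \ref{prop:entropy}, $A_0,A_1>0$ almost
surely. Hence $0<A_t\leq I$, and the same proposition gives
\begin{equation}\label{eq:Dt}
D_t=\tfrac12\E|X_t|^2-\tfrac n2-\E\log\det A_t.
\end{equation}
All terms here are finite. Indeed, if $X_i$ has law $e^{-V_i}\gamma$, then
$D_i=-\E V_i(X_i)<\infty$ for $i=0,1$, because $V_i$ has an affine minorant. So
$\log\det A_0$ and $\log\det A_1$ are integrable, and by concavity of $\log\det$,
\begin{equation}\label{eq:dom}
\log\det A_0+\log\det A_1\leq\log\det A_t\leq0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The cases $t=0,1$ are trivial, so fix $t\in(0,1)$. Let $S$ be given by
Proposition \ref{prop:cov} for the map $T_t$, and set
\[
M=A_t^{1/2}S(Z)A_t^{1/2},\qquad R_i=A_t^{-1/2}A_iA_t^{-1/2}\quad(i=0,1).
\]
Then $0\leq M\leq A_t\leq I$, $R_i>0$, and $(1-t)R_0+tR_1=I$. In particular
these matrices are bounded. Since $\E X_i=\E X_t$, Proposition \ref{prop:cov}
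applies to $W=T_i-T_t$ and gives
\[
\E\langle X_t,X_i-X_t\rangle=\E\tr[S(Z)(A_i-A_t)]=\E\tr[M(R_i-I)].
\]
Therefore, by \eqref{eq:Dt},
\begin{align*}
D_t-D_i+\tfrac12\E|X_i-X_t|^2
&=\E\log\det R_i-\E\langle X_t,X_i-X_t\rangle\\
&=\E\big(\log\det R_i-\tr[M(R_i-I)]\big).
\end{align*}
Divide by $n$ and exponentiate. Jensen's inequality and Proposition
\ref{prop:amgm} yield
\[
\exp\Big(\frac{D_t-D_i}{n}+\frac{\E|X_i-X_t|^2}{2n}\Big)
\leq1+\frac1n\,\E\tr[(I-M)(R_i-I)],\qquad i=0,1.
\]
Add these two inequalities with weights $1-t$ and $t$. The traces cancel,
because $(1-t)R_0+tR_1=I$, and we are left with
\[
(1-t)\exp\Big(\frac{D_t-D_0}{n}+\frac{t^2\theta^2}{2n}\Big)
+t\exp\Big(\frac{D_t-D_1}{n}+\frac{(1-t)^2\theta^2}{2n}\Big)\leq1 .
\]
This is \eqref{eq:main}, and \eqref{eq:AL} follows.

If equality holds in \eqref{eq:AL}, then \eqref{eq:main} forces $\theta=0$, so
$X_0=X_1$ almost surely. Conversely, if the two laws agree, then $T_0=T_1$ and
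$X_t$ does not depend on $t$.
\end{proof}

It remains to justify Remark \ref{rem:sigma}, whose trigonometric coefficients
express a differential inequality. The estimate below is that of \cite{AL},
including the shift by a multiple of the identity that comes from \cite{EM}. Our
only change is to start from \eqref{eq:Dt}, which makes velocity fields and
approximation unnecessary.

\begin{proof}[Proof of Remark \ref{rem:sigma}]
Put $B=A_1-A_0$ and $C=A_t^{-1/2}BA_t^{-1/2}=R_1-R_0$. By \eqref{eq:dom} and
dominated convergence, $D_t$ is continuous on $[0,1]$. Since
$-\frac1{1-t}I\leq C\leq\frac1tI$, we can differentiate \eqref{eq:Dt} twice
under the expectation for $t\in(0,1)$:
\[
D_t'=\E\langle X_t,X_1-X_0\rangle-\E\tr C,\qquad D_t''=\theta^2+\E\tr(C^2).
\]
For $\ell\in\R$, apply the Gaussian Poincar\'e inequality
$\operatorname{Var}f(Z)\leq\E|\nabla f(Z)|^2$ to the coordinates of the
Lipschitz map $T_1-T_0+\ell T_t$. Using $\E X_0=\E X_1$ and discarding the
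non-negative $\ell^2$ term on the left, we get
\[
\theta^2+2\ell\,\E\langle X_t,X_1-X_0\rangle
\leq\E\tr[(B+\ell A_t)^2]\leq\E\tr[(C+\ell I)^2].
\]
The second inequality holds because $B+\ell A_t=A_t^{1/2}(C+\ell I)A_t^{1/2}$
and $A_t\leq I$. The choice $\ell=0$ gives $\theta^2\leq\E\tr(B^2)\leq n$, so
$\omega^2\leq2$. The choice $\ell=D_t'/n$ gives
$D_t''\geq2\theta^2+\frac1n(D_t')^2$, which says that $F(t)=e^{-D_t/n}$
satisfies $F''\leq-\omega^2F$. Hence
\[
y(t)=F(t)-\frac{\sin((1-t)\omega)}{\sin\omega}F(0)
-\frac{\sin(t\omega)}{\sin\omega}F(1)
\]
vanishes at $0$ and $1$ and satisfies $y''\leq-\omega^2y$. Let
$\delta=-\min y\geq0$. Then $y''\leq2\delta$, so $y(t)+\delta t(1-t)$ is concave
and therefore non-negative. Thus $\delta\leq\delta/4$, which means that
$y\geq0$.
\end{proof}

\end{document}
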